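\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\begin{document}
\title{Isomorphisms and Embeddings of Finitely Presented Heyting Algebras and Translations between Intuitionistic Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finitely presented Heyting algebras up to isomorphism by a finite, computable invariant, and we determine exactly which values the invariant takes. It follows that the isomorphism problem for these algebras is decidable, and that two of them with the same finite quotients are isomorphic. The embedding problem, on the other hand, is shown to be undecidable, even for a fixed target algebra. Thus one can decide whether two finitely axiomatized intuitionistic propositional theories are related by an invertible translation, but not whether one has a faithful translation into the other.
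\end{abstract}

\section{Introduction}

A theory of classical propositional logic in finitely many variables is described, up to a change of notation, by the number of assignments that satisfy it. Two such theories are related by an invertible translation when their numbers agree. A consistent theory has a faithful translation into another when its number is at most that of the other. This paper takes up the same two questions for intuitionistic logic, where even one variable gives infinitely many inequivalent formulas.

Write $V_n=\{x_1,\ldots,x_n\}$, write $F_n$ for the set of formulas in these variables, and write $\vdash$ for intuitionistic consequence. The quotient of $F_n$ by provable equivalence is the free Heyting algebra $H_n$. For $\phi\in F_n$, let $H(\phi)$ be the quotient of $F_n$ by equivalence under the hypothesis $\phi$; the list of variables is understood to be given along with $\phi$. The algebras $H(\phi)$ are the finitely presented Heyting algebras. As a lattice, $H(\phi)$ is the interval $[\bot,\phi]$ of $H_n$.

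The algebra $H_1$ has an explicit description~\cite{nishimura}. For more generators the main tool is the universal Kripke model of~\cite{bellissima}; for its relation to sheaf representations and profinite completions, and for the general theory, see~\cite{ghilardiz}, \cite{butz}, \cite{darniere} and~\cite{ye}. O'Connor~\cite{oconnor} used this model to show that every $H_n$ is isomorphic to an interval of $H_2$. So every $H(\phi)$ embeds in $H_2$ if only $\wedge$ and $\vee$ have to be preserved. For maps preserving all the operations, Ghilardi's work on projective formulas~\cite{ghilardi} decides whether $H(\phi)$ embeds in some free algebra, and Pitts's theorem~\cite{pitts} decides whether a given homomorphism is an embedding. To our knowledge, it has not been known whether one can decide the existence of an isomorphism, or of an embedding, between two given finitely presented algebras.

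We settle both problems. First, we attach to each $H(\phi)$ a \emph{diagram}, which is a finite lattice together with a matrix of natural numbers indexed by it, subject to three simple conditions. For instance, the diagram of $H_n$ is the power set of $V_n$ with the incidence matrix of inclusion. Theorem~\ref{classification} says that this gives a bijection, computable in both directions, between the isomorphism types of finitely presented Heyting algebras and those of diagrams. In particular the isomorphism problem is decidable. It also follows that two finitely presented Heyting algebras are isomorphic as soon as they have the same finite quotients, or the same first-order theory.

Second, Theorem~\ref{undecidable} gives a single formula $\psi$ for which the set of $\phi$ such that $H(\phi)$ embeds in $H(\psi)$ is $\Sigma^0_1$-complete. Here and below, embeddings are injective homomorphisms of Heyting algebras.

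These results can be put in terms of translations. Call a substitution $\sigma\colon F_n\to F_m$ a \emph{translation} of the theory $\phi\in F_n$ into the theory $\psi\in F_m$ if $\psi\vdash\sigma\phi$. Call it \emph{faithful} if, for all $\theta\in F_n$, $\phi\vdash\theta$ iff $\psi\vdash\sigma\theta$. Call it \emph{invertible} if there is a translation in the other direction such that both composites fix the variables, up to equivalence in the respective theories. Then an invertible translation exists iff $\phi$ and $\psi$ have the same number of models on every finite Kripke frame, and this condition is decidable. The existence of a faithful translation is undecidable.

Several of the ideas have precedents. The passage from automata to formulas in Lemma~\ref{automata} is close to the characterization of the tree logic EF in~\cite{bojanczyk}; definable sets were described by games in~\cite{ghilardiz}. Replacing arbitrary valuations on a universal model by definable ones is a theme of Rybakov's work~\cite{rybakov}. Diagrams are modelled on minimal automata and on Williams's classification of one-sided shifts~\cite{williams}. The counting argument in Corollary~\ref{rigid} is due to Lov\'asz~\cite{lovasz}, and it was known to determine the profinite completion~\cite{reggio}; what is new is that it determines the algebra. Finally, coding numbers by the levels of a ladder-shaped frame is standard in undecidability proofs for logics~\cite{chagrov}. Those proofs rely on closing the axioms under substitution. Our theories are not so closed, and each of them is decidable. We obtain undecidability by counting preimages instead.

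\section{Notation, Terminology, and the Universal Model}

A \emph{frame} is a partial order in which every set $\up\alpha=\{\beta\mid\beta\geq\alpha\}$ is finite. Its elements are called nodes. We put $\Up\alpha=\up\alpha-\{\alpha\}$ and write $\down G$ for the downward closure of $G$. The \emph{level} of $\alpha$ is the largest size of a chain in $\Up\alpha$. The finite upsets of a frame $X$, including $\emptyset$, form a semilattice $\U(X)$ under union. An upset $\up\alpha$ is called \emph{rooted}, with root $\alpha$. For $U\in\U(X)$ let
\[ E(U)=\{\alpha\in X\mid U=\Up\alpha\text{ or }U=\up\alpha\}. \]

A map $f\colon Y\to X$ of frames is a \emph{p-morphism} if $f(\up\beta)=\up f(\beta)$ for all $\beta$. Such a map sends $E(V)$ into $E(fV)$ and satisfies $f^{-1}(\down G)=\down f^{-1}(G)$. Conversely, we get a p-morphism whenever we choose $f(\beta)\in E(f(\Up\beta))$ by recursion on the level of $\beta$. An injective p-morphism is an isomorphism onto an upset, so it preserves levels.

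\begin{fact}\label{injective}
A p-morphism that is injective on every $E(V)$ is injective.
\end{fact}
\begin{proof}
Suppose $f(\alpha)=f(\beta)$ and $\alpha\neq\beta$, with $\up\alpha\cup\up\beta$ minimal. Then $f$ is injective on each upset properly contained in this one. If $\alpha$ and $\beta$ are incomparable, then $\Up\alpha$ and $\Up\beta$ both have image $\Up f(\alpha)$, so they are equal. If $\alpha<\beta$, then $\Up\alpha$ and $\up\beta$ both have image $\up f(\alpha)$, so they are equal. In either case $\alpha,\beta\in E(\Up\alpha)$.
\end{proof}

A \emph{model} over $V_n$ is a frame with a monotone assignment of a set $w(\alpha)\subseteq V_n$ of true variables to each node. Forcing is defined as usual. Bellissima's model $K_n$ is built level by level so as to have the following property: for each $U\in\U(K_n)$ and each set $P$ of variables true throughout $U$, exactly one $\alpha\in E(U)$ has $w(\alpha)=P$. Its levels are finite.

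Consequently every model over $V_n$ has a unique p-morphism into $K_n$ that preserves $w$, and this map preserves forcing. A model is \emph{reduced} if $w$ is injective on every $E(U)$. By Fact~\ref{injective}, we may identify a reduced model with an upset of $K_n$. Let $k(\phi)$ be the set of nodes of $K_n$ forcing $\phi$.

\begin{proposition}[\cite{bellissima}]\label{bell}
For $\phi,\psi\in F_n$, we have $k(\phi)\subseteq k(\psi)$ iff $\phi\vdash\psi$. From $\alpha\in K_n$ one can compute formulas $\phi_\alpha$ and $\phi'_\alpha$ with $k(\phi_\alpha)=\up\alpha$ and $k(\phi'_\alpha)=K_n-\down\alpha$.
\end{proposition}

A \emph{presented frame} is a model of the form $X=k(\phi)$. A subset of $X$ is \emph{definable} if it is a Boolean combination of sets $k(\theta)\cap X$. Finite sets are definable by Proposition~\ref{bell}. Since $\down(k(\theta)-k(\theta'))$ is the complement of $k(\theta\to\theta')$, the definable sets are closed under $\down$, and every definable upset has the form $k(\theta)\cap X$. So $H(\phi)$ is the algebra of definable upsets of $X$.

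A p-morphism of presented frames is \emph{definable} if preimages of definable sets are definable. It is enough to check this for the sets $k(x_i)$. A numerical function of $U\in\U(X)$ is \emph{definable} if its value depends only on which members of some fixed finite list of definable sets meet $U$.

\begin{fact}\label{duality}
The homomorphisms $H(\phi)\to H(\psi)$ are the maps $f^{-1}$, where $f\colon k(\psi)\to k(\phi)$ is a definable p-morphism. The map $f^{-1}$ is injective iff $f$ is surjective. If $f^{-1}$ is surjective, then $f$ is injective.
\end{fact}
\begin{proof}
The images of the variables under a homomorphism make the frame $k(\psi)$ into a model of $\phi$. Take for $f$ the p-morphism of this model into $K_n$. If $\alpha\in k(\phi)$ is not in the range of $f$, then $f^{-1}$ identifies $\phi'_\alpha$ with $\top$. Surjectivity of $f$ clearly makes $f^{-1}$ injective. The last statement holds because definable upsets separate nodes.
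\end{proof}

\begin{fact}\label{glue}
Suppose $\theta_0\vdash\theta_1\wedge\theta_2$. Take disjoint copies of $k(\theta_1)$ and $k(\theta_2)$ and identify their copies of $k(\theta_0)$. The result is a presented frame in which both copies are definable and keep their definable subsets.
\end{fact}
\begin{proof}
With new variables $q_1$ and $q_2$, use the formula
\[ (q_1\vee q_2)\wedge(q_1\to\theta_1)\wedge(q_2\to\theta_2)\wedge\bigl((q_1\wedge q_2)\leftrightarrow\theta_0\bigr). \]
Under the hypothesis $q_1$ this is equivalent to $\theta_1\wedge(q_2\leftrightarrow\theta_0)$, and symmetrically under $q_2$.
\end{proof}

In particular, we may form finite disjoint unions of presented frames, after declaring any missing variables to be true.

\section{Automata and Layers}

\begin{definition}[Automata]
Let $X$ be a reduced model, and let $c$ be a map from $\U(X)$ to a finite join-semilattice with least element $0$, such that $c(\emptyset)=0$ and $c(U\cup U')=c(U)\vee c(U')$. Call $c(U)$ the \emph{state} of $U$, and write $c(\alpha)$ for $c(\up\alpha)$. We call $c$ an \emph{automaton} on $X$ if the set
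\[ \{(w(\alpha),c(\alpha))\mid\alpha\in E(U)\} \]
depends only on $c(U)$. The semilattice and this dependence form the \emph{table} of the automaton.
\end{definition}

\begin{lemma}\label{automata}
(a) Let $X=k(\phi)$. Let $\Sigma$ be a finite set of formulas that is closed under subformulas and contains $\phi$, $\bot$ and the variables. Then
\[ c_\Sigma(U)=\{\theta\in\Sigma\mid U\not\subseteq k(\theta)\} \]
is an automaton on $X$. Given finitely many definable sets and functions, we can choose $\Sigma$ so that $c_\Sigma(\alpha)$ determines which of the sets contain $\alpha$, and $c_\Sigma(U)$ determines the values of the functions at $U$.

(b) A reduced model with an automaton $c$ is a presented frame, and each set $\{\alpha\mid c(\alpha)=v\}$ is definable in it.

The tables in (a) and the formulas in (b) can be computed.
\end{lemma}
\begin{proof}
(a) Let $U\in\U(K_n)$ and $\alpha\in E(U)$. Then $\alpha$ forces $\theta\to\theta'$ iff $U\subseteq k(\theta\to\theta')$ and either $\alpha\not\Vdash\theta$ or $\alpha\Vdash\theta'$. So $c_\Sigma(\alpha)$ can be computed from $c_\Sigma(U)$ and $w(\alpha)$ by recursion on formulas. The possible values of $w(\alpha)$ are determined by $c_\Sigma(U)$, and $\alpha\in X$ iff $\phi\notin c_\Sigma(\alpha)$. For the second statement, observe that $U$ meets $k(\theta)-k(\theta')$ iff $U\not\subseteq k(\theta\to\theta')$.

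(b) Regard the model as an upset $X$ of $K_n$. Add a greatest state $\infty$, and put $c(U)=\infty$ for each $U\in\U(K_n)$ not contained in $X$. A node of $E(U)$ in $K_n$ is determined by its true variables. Hence the table gives a function $\delta$ such that
\[ c(\alpha)=\delta(c(U),w(\alpha))\qquad\text{for all }U\in\U(K_n)\text{ and }\alpha\in E(U). \]
It suffices to show that $X_v=\{\alpha\mid c(\alpha)=v\}$ is definable in $K_n$, which we do by induction on $v$. The upset $O=\bigcup_{u<v}X_u$ is definable. So are
\[ G=\{\alpha\notin O\mid\delta(c(\up\alpha\cap O),w(\alpha))=v\}\quad\text{and}\quad G'=\{\alpha\mid\delta(v,w(\alpha))=v\}, \]
because $c(\up\alpha\cap O)$ is the join of those $u<v$ for which $\alpha\in\down X_u$. We claim that
\[ \alpha\in X_v\quad\text{iff}\quad\alpha\notin O\text{ and }\up\alpha-O\subseteq G'\cap\down G. \]
The right side is a definable condition, so this will finish the proof.

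Let $\alpha\in X_v$. Each $\beta\in\up\alpha-O$ has state $v$, and it lies in $G'$ since $\beta\in E(\up\beta)$. A maximal node of $\up\beta-O$ lies in $G$, so $\beta\in\down G$.

Conversely, assume the right side. We show by induction on the level that each $\beta\in\up\alpha-O$ has state $v$. If $\Up\beta\subseteq O$, then $\beta\in\down G$ implies $\beta\in G$, and so $c(\beta)=v$. Otherwise $c(\Up\beta)=v$ by induction, and $\beta\in G'$ gives $c(\beta)=v$.
\end{proof}

\begin{definition}[Layers]
Let $O$ be a definable upset of a presented frame $X$, and let $\nu\colon\U(O)\to\N$ be definable. The \emph{layer} given by $O$ and $\nu$ is the following set $S$ of new nodes. For each $U\in\U(O)$ and $i<\nu(U)$ there is an \emph{entry node} $e(U,i)$, with $\Up e(U,i)=U$. We say that it is an entry node \emph{for} $U$, of \emph{index} $i$. Then, recursively, for each finite upset $W\subseteq O\cup S$ that meets $S$ and is not rooted, there is one \emph{inner node} $\alpha\in S$ with $\Up\alpha=W$.

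The old variables are false on $S$. For each $i<\max\nu$ there is a new variable $q_i$, which is false at $\alpha$ iff $\up\alpha$ contains an entry node of $S$ of index $i$.
\end{definition}

The entry nodes are the maximal nodes of $S$. If a finite upset $W\subseteq O\cup S$ meets $S$, then in $X\cup S$ the set $E(W)$ consists of a single node, and this node is in $S$.

\begin{lemma}\label{layer}
The model $X\cup S$ is a presented frame in which $X$ is definable and keeps its definable subsets.
\end{lemma}
\begin{proof}
The model is reduced. Choose $\Sigma$ so that $c_\Sigma(U)$ determines whether $U\subseteq O$ and, if so, determines $\nu(U)$. Let $J(W)$ be the set of indices of the entry nodes of $S$ in $W$, and put $c(W)=(c_\Sigma(W\cap X),J(W))$.

If $J(W)=\emptyset$, then $E(W)$ consists of its old nodes and, when $W\subseteq O$, of one node of state $(c_\Sigma(W),\{i\})$ for each $i<\nu(W)$. If $J(W)\neq\emptyset$, then $E(W)$ consists of one node of state $c(W)$ when $W\cap X\subseteq O$, and is empty otherwise. The state of a node determines its true variables. So $c$ is an automaton, and Lemma~\ref{automata} applies. Finally, $X$ is the upset defined by $\bigwedge_i q_i$.
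\end{proof}

\begin{lemma}\label{extend}
Let $g\colon Y\to X$ be a p-morphism of presented frames. Let $S'$ be the layer on $Y$ given by $O'$ and $\nu'$, and let $S$ be the layer on $X$ given by $O$ and $\nu$. Suppose $g(O')\subseteq O$. Call $\chi$ an \emph{index function} if it assigns a number $\chi(V,i)<\nu(gV)$ to each $V\in\U(O')$ and $i<\nu'(V)$.

(a) The p-morphisms $f\colon Y\cup S'\to X\cup S$ that extend $g$ and map $S'$ into $S$ correspond bijectively to the index functions, by
\[ f(e(V,i))=e(gV,\chi(V,i)). \]
Every entry node in $f(S')$ is the image of an entry node.

(b) If $g$ and the functions $\chi(\cdot,i)$ are definable, then so is $f$.

(c) If $g(O')=O$ and $f(S')$ contains all entry nodes of $S$, then $f(S')=S$.
\end{lemma}
\begin{proof}
(a) The image of $e(V,i)$ may be any node of $E(gV)\cap S$, that is, any entry node for $gV$. For an inner node $\beta$ there is exactly one choice, as $E(f(\Up\beta))$ is a singleton. If $f(\beta)$ is maximal in $S$, then every entry node of $S'$ in $\up\beta$ has the same image as $\beta$.

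(b) Take the automaton on $Y\cup S'$ from the last proof, with $\Sigma$ large enough to determine $\chi$. Add a third coordinate that records the set of values $\chi(V,i)$ for the entry nodes $e(V,i)$ in $W$. This is again an automaton, and the state of $\beta$ tells which $q_j$ are true at $f(\beta)$. The old variables of $X$ have the same preimages under $f$ as under $g$.

(c) Let $\alpha\in S$ be inner. By induction on the level, $\Up\alpha=f(V)$ for some finite upset $V\subseteq O'\cup S'$. This $V$ meets $S'$, so there is a node in $E(V)$. Its image is the only node of $E(\Up\alpha)$, namely $\alpha$.
\end{proof}

\section{A Classification of the Finitely Presented Heyting Algebras}

A \emph{weighted semilattice} is a join-semilattice $L$ with $0$, together with a matrix $m\colon L\times L\to\N$ that has finitely many nonzero entries in each row. Write $m(u,C)=\sum_{v\in C}m(u,v)$. A \emph{congruence} is an equivalence relation $\sim$ compatible with joins, such that $u\sim u'$ implies $m(u,C)=m(u',C)$ for every class $C$. These numbers make $L/\mathord{\sim}$ a weighted semilattice, whose congruences correspond to those of $L$ that contain $\sim$.

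The equivalence relation generated by all the congruences is again a congruence, since each of its classes is a union of classes of any one of them. So there is a largest congruence. It is the only one whose quotient has no congruence other than equality.

\begin{definition}[Diagrams]
A \emph{diagram} is a finite weighted semilattice $(L,m)$ such that:

1. If $m(u,v)>0$, then $u\leq v$ and $m(v,v)=1$.

2. No proper subset of $L$ contains $0$, is closed under joins, and is closed under passing from $u$ to $v$ when $m(u,v)>0$.

3. The only congruence is equality.
\end{definition}

For a presented frame $X$, weight $\U(X)$ by putting $m(U,U')=1$ if $U'=\up\alpha$ for some $\alpha\in E(U)$, and $m(U,U')=0$ otherwise. Let $I(X)$ be its quotient by the largest congruence. This depends only on the order of $X$.

\begin{theorem}\label{classification}
The assignment $H(\phi)\mapsto I(k(\phi))$ is a bijection from the isomorphism types of finitely presented Heyting algebras to the isomorphism types of diagrams. The diagram can be computed from $\phi$, and a suitable $\phi$ can be computed from the diagram.
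\end{theorem}
\begin{proof}
An isomorphism between presented frames need not be definable. We begin by showing that it can always be replaced by one that is.

\begin{proposition}\label{replace}
Let $X=k(\phi)$ and $Y=k(\psi)$. Then $H(\psi)$ is a homomorphic image of $H(\phi)$ iff there is an injective p-morphism $Y\to X$, and this condition is decidable. Moreover, $H(\phi)\cong H(\psi)$ iff $X$ and $Y$ are isomorphic as partial orders.
\end{proposition}
\begin{proof}
Both ``only if'' statements follow from Fact~\ref{duality}.

Take automata $a$ on $X$ and $b$ on $Y$ as in Lemma~\ref{automata}(a), keeping only the states that occur. For $u=a(U)$, let $a[u]=\{a(\alpha)\mid\alpha\in E(U)\}$. This depends only on $u$. Since $a(\alpha)$ determines $w(\alpha)$, the map $a$ is a bijection from $E(U)$ to $a[u]$. Define $b[v]$ in the same way, and observe that $v'\in b[v]$ implies $v'\in b[v']$.

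A \emph{certificate} consists of a set $R$ of pairs $r=(v,u)$, with $v$ a state of $b$ and $u$ a state of $a$, and of an injection $\pi_r\colon b[v]\to a[u]$ for each $r\in R$. We require that $R$ contain $(0,0)$ and be closed under joins. We also require, for each $r=(v,u)\in R$ and $v'\in b[v]$, that
\begin{equation}\label{coherent}
r'=(v',\pi_r(v'))\text{ belongs to }R\quad\text{and}\quad\pi_{r'}(v')=\pi_r(v').
\end{equation}
The existence of a certificate can be decided by a finite search.

Suppose $g\colon Y\to X$ is an injective p-morphism. Let $R$ be the set of pairs $(b(V),a(gV))$ for $V\in\U(Y)$. For each $r\in R$ choose a set $V_r$ giving the pair $r$, and choose it \emph{rooted if possible}. Put $\pi_r(b(\beta))=a(g(\beta))$ for $\beta\in E(V_r)$. The pair $r'=(b(\beta),a(g(\beta)))$ is given by the rooted set $\up\beta$. So $V_{r'}$ is rooted. Its root lies in $E(V_{r'})$ and witnesses~(\ref{coherent}). We thus have a certificate.

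Conversely, suppose a certificate is given. We define a p-morphism $f\colon Y\to X$ by recursion on the level, in such a way that $c(V)=(b(V),a(fV))$ always lies in $R$. Let $f(\beta)$ be the node of $E(f(\Up\beta))$ whose state is $\pi_{c(\Up\beta)}(b(\beta))$. Then $c(\up\beta)\in R$ by~(\ref{coherent}), and closure under joins lets the recursion continue. The equation
\[ a(f(\beta))=\pi_{c(V)}(b(\beta)) \]
holds for $V=\Up\beta$ by definition, and for $V=\up\beta$ by~(\ref{coherent}). So it holds whenever $\beta\in E(V)$. Hence $f$ is injective on each $E(V)$, and so it is injective by Fact~\ref{injective}.

The equation also shows that $\{c(\beta)\mid\beta\in E(V)\}$ is the graph of $\pi_{c(V)}$. Now $c(\beta)$ determines both $w(\beta)$ and $w(f(\beta))$. So $c$ is an automaton on $Y$, and carried along $f$ it is also an automaton on the model $f(Y)$. By Lemma~\ref{automata}(b), $f(Y)=k(\theta)$ for some $\theta\vdash\phi$, and both $f\colon Y\to k(\theta)$ and its inverse are definable. Thus $H(\psi)$ is isomorphic to the quotient $H(\theta)$ of $H(\phi)$.

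If $X$ and $Y$ are isomorphic orders, then they have the same finite number of nodes at each level. In that case $f$ is onto, and $H(\theta)=H(\phi)$.
\end{proof}

Let $X$ be a presented frame and $(L,m)$ a weighted semilattice. A surjection $c\colon\U(X)\to L$ preserving $0$ and joins is a quotient map exactly when, for all $U$ and $v$,
\begin{equation}\label{count}
|\{\alpha\in E(U)\mid c(\alpha)=v\}|=m(c(U),v).
\end{equation}

\begin{lemma}
For a presented frame $X$, $I(X)$ is a diagram, and it can be computed from the presentation.
\end{lemma}
\begin{proof}
The kernel of the automaton $c_\Sigma$ is a congruence, and its finite quotient can be read from the table. We obtain $I(X)$ by dividing this quotient by its largest congruence. Condition~3 then holds. Condition~2 follows by induction on $|U|$, since each nonempty $U$ is either a union of smaller upsets or is $\up\alpha$, where $\alpha\in E(\Up\alpha)$.

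If $m(u,v)>0$, then $u\leq v$, and $v$ is the class of some $\up\alpha_0$. As $\alpha_0\in E(\up\alpha_0)$, we have $m(v,v)\geq1$. If $m(v,v)\geq2$, then~(\ref{count}) gives an infinite chain $\alpha_0>\alpha_1>\cdots$ with $\alpha_{i+1}\in E(\up\alpha_i)$. Since $X$ is reduced, the sets $w(\alpha_i)$ would decrease strictly, which is impossible.
\end{proof}

\begin{lemma}
If $I(X)\cong I(Y)$, then $X$ and $Y$ are isomorphic orders.
\end{lemma}
\begin{proof}
Identify the two diagrams and write $c$ for both quotient maps. By~(\ref{count}), the number of $\alpha$ with $\Up\alpha=U$ and $c(\alpha)=v$ is $m(c(U),v)-1$ if $U$ is rooted and $v=c(U)$, and is $m(c(U),v)$ otherwise. So an isomorphism that preserves $c$ between the nodes of level less than $d$ extends to the nodes of level $d$. Take the union over all $d$.
\end{proof}

\begin{lemma}
From a diagram $(L,m)$ one can compute a presented frame $X$ with $I(X)\cong(L,m)$.
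\end{lemma}
\begin{proof}
Start with the empty frame and add one layer $S_v$ for each $v\in L$, following a linear extension of the order of $L$. For a finite upset $U$, let $c(U)$ be the join of those $v$ for which $U$ meets $S_v$. The layer $S_v$ is given by $O_v=\bigcup_{u<v}S_u$ and $\nu(U)=m(c(U),v)$. By Lemma~\ref{layer} the result $X$ is a presented frame. Also $c(\alpha)=v$ for $\alpha\in S_v$.

We check~(\ref{count}). If $c(U)\not\leq v$, both sides are $0$. If $U\subseteq O_v$, both sides count the entry nodes of $S_v$ for $U$. In the remaining case $U\subseteq O_v\cup S_v$ and $U$ meets $S_v$. Then the left side is $1$. The right side is $m(v,v)$, which is $1$ by condition~1 because $S_v$ is not empty.

By~(\ref{count}) and condition~2, $c$ is onto $L$. By condition~3, its kernel is the largest congruence.
\end{proof}

The theorem follows from these three lemmas and Proposition~\ref{replace}.
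\end{proof}

For example, on $K_n$ let $c(U)$ be the set of variables that fail somewhere in $U$. Then~(\ref{count}) holds with $m(u,v)=1$ for $u\subseteq v$ and $m(u,v)=0$ otherwise. This is the diagram of $H_n$: if $u\sim u'$, then $u$, $u'$ and $u\cup u'$ have the same row sum, so they are equal.

\begin{corollary}
Given two finitely presented Heyting algebras, one can decide whether they are isomorphic, and whether the second is a homomorphic image of the first.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{classification} and Proposition~\ref{replace}.
\end{proof}

\begin{corollary}\label{rigid}
The following are equivalent.

1. $H(\phi)$ and $H(\psi)$ are isomorphic.

2. They are elementarily equivalent.

3. They have the same finite quotients, up to isomorphism.

4. On every finite frame, the number of models that force $\phi$ at all nodes equals the number that force $\psi$ at all nodes.
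\end{corollary}
\begin{proof}
Clearly 1 implies 2. It implies 4 because models of $\phi$ on $P$ correspond to homomorphisms from $H(\phi)$ to the algebra of upsets of $P$. Put $X=k(\phi)$ and $Y=k(\psi)$.

Every finite Heyting algebra is the algebra of upsets of a finite frame $P$, unique up to isomorphism. A surjection from $H(\phi)$ onto it gives an injective p-morphism $P\to X$. Conversely, for $U\in\U(X)$ the quotient $[\emptyset,U]$ of $H(\phi)$ consists of all upsets of $U$. So the finite quotients are, up to isomorphism, the finite intervals $[\bot,\theta]$, and therefore 2 implies 3. We also see that 3 holds iff $X$ and $Y$ have the same finite upsets, up to isomorphism.

Assume 3. The nodes of level at most $d$ in either frame form a finite upset, which is isomorphic to an upset of the corresponding part of the other frame. These parts are therefore isomorphic for every $d$. K\"onig's lemma gives $X\cong Y$, and Proposition~\ref{replace} gives 1.

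Finally, the number of models of $\phi$ on $P$ is the number of p-morphisms $P\to X$. This is $\sum_Q s(P,Q)\,n_X(Q)$, where $Q$ ranges over isomorphism types, $s(P,Q)$ counts the surjective p-morphisms $P\to Q$, and $n_X(Q)$ counts the upsets of $X$ of type $Q$. We have $s(P,P)>0$, and all other nonzero terms have $|Q|<|P|$. So 4 gives $n_X=n_Y$ by induction, and this gives 3.
\end{proof}

Note that the numbers in 4 multiply under coproducts and are positive for a nontrivial algebra. Hence nontrivial factors can be cancelled from coproducts of finitely presented Heyting algebras. In particular, two such algebras that become isomorphic after a free generator is adjoined to each were isomorphic already.

\section{Undecidability of the Embedding Problem}

\begin{theorem}\label{undecidable}
There is a formula $\psi$ such that the set of $\phi$ for which $H(\phi)$ embeds in $H(\psi)$ is $\Sigma^0_1$-complete.
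\end{theorem}
\begin{proof}
By Fact~\ref{duality}, we are asking for a definable p-morphism from $k(\psi)$ onto $k(\phi)$. To cover many entry nodes for a set $U$, such a map needs many upsets with image $U$. We will arrange for these to be scarce when $U$ describes a correct step of a computation.

Fix a Turing machine whose sets of accepted and rejected inputs are effectively inseparable (see~\cite{rogers}). We assume that its tape is infinite only to the right and that it never moves off the left end. We will construct $\psi$, and a computable map $\xi\mapsto\phi_\xi$, such that $H(\phi_\xi)$ embeds in $H(\psi)$ if the input $\xi$ is rejected, and does not embed if $\xi$ is accepted.

We first express computations by counting. Let $T$ be the layer on the empty frame with three entry nodes. Thus each nonempty, nonrooted $U\in\U(T)$ is $\Up\alpha$ for exactly one $\alpha$. Let $B=T\sqcup T$. For finite upsets with $M_1\cup M_2\subseteq Z$, let $N(M_1,M_2,Z)$ be the number of pairs of upsets $(Z_1,Z_2)$ such that
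\[ M_1\subseteq Z_1,\qquad M_2\subseteq Z_2,\qquad Z_1\cup Z_2=Z. \]

\begin{definition}[Rules]
Given a finite set of \emph{labels}, an \emph{assertion} is a pair $(U,\ell)$, where $U\in\U(B)$ and $\ell$ is a label. A \emph{rule} is a tuple $(\ell_1,\ell_2,b,\ell)$, where $\ell_1\neq\ell_2$ and $\ell$ are labels and $b\geq1$. From $(M_1,\ell_1)$ and $(M_2,\ell_2)$, this rule derives every assertion $(Z,\ell)$ with $M_1\cup M_2\subseteq Z$ and $N(M_1,M_2,Z)\leq b$.
\end{definition}

\begin{lemma}\label{rules}
There are finitely many labels, some of them called accepting, and finitely many rules, with the following property. From an input $\xi$ one can compute a finite set of assertions, the axioms, whose closure $\Delta_\xi$ under the rules satisfies:

(a) If $\xi$ is accepted, then an accepting label occurs in $\Delta_\xi$.

(b) If $\xi$ is rejected, then $\Delta_\xi$ is finite and no accepting label occurs in it.
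\end{lemma}
\begin{proof}
We first obtain the same conclusion for \emph{grid facts} $s(p,q)$, where $s$ comes from a finite set of symbols and $p,q\geq1$, using inferences of the three forms
\[ \frac{s(p,q)}{s'(p+1,q)}\qquad\frac{s(p,q)}{s'(p,q+1)}\qquad\frac{s_1(p,q)\quad s_2(p,q)}{s(p,q)}\quad(s_1\neq s_2). \]
Write a configuration as a word of length at least $2$. Each letter records a tape symbol, the state if the head is present, and whether the cell is the first or the last. The word grows only when the head moves off its right end. Represent the letter $s$ in cell $h\geq1$ at time $t\geq0$ by the fact $s(h+t,t+1)$. The initial configuration supplies the initial facts, and the accepting symbols are the letters that carry the accepting state.

The letter at $(p,q)$ is determined by the letters at $(p-2,q-1)$, $(p-1,q-1)$ and $(p,q-1)$, or by those of them that exist according to the end marks. Take an inference for each such local transition in which no premise carries a halting state. These inferences reproduce the computation until it halts. From then on no head and no new cell is produced, and the gap left by the head widens at each step until no letter remains. So a halting computation gives finitely many facts. To reach the three forms above, use auxiliary symbols that carry each premise step by step to the position of the conclusion, and then combine the premises two at a time. Finiteness is preserved.

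Next we place the grid in $B$. Let $\tau_0^i$, for $i\in\Z/3$, be the maximal nodes of $T$. Define $\tau_{p+1}^i$ by $\Up\tau_{p+1}^i=\up\tau_p^{i+1}\cup\up\tau_p^{i+2}$. For $p\geq1$, the set $\up\tau_p^i$ consists of its root, two nodes $\tau_{p-1}^j$, and all $\tau_{p'}^j$ with $p'\leq p-2$. So it has $3p$ elements.

Write $[M,Z]$ for the set of upsets between $M$ and $Z$. It has at least $|Z-M|+1$ members. Counting the pairs in which one component is $Z$, we get
\begin{equation}\label{lower}
N(M_1,M_2,Z)\geq|[M_1,Z]|+|[M_2,Z]|-1.
\end{equation}
We need three consequences in $T$, for $p,p'\geq1$.

(i) $N(M_1,M_2,Z)=1$ iff $M_1=M_2=Z$.

(ii) If $|p-p'|\geq3$, then $N(\up\tau_p^i,\up\tau_{p'}^j,Z)\geq10$.

(iii) $N(\up\tau_p^{i+1},\up\tau_p^{i+2},Z)\geq7$, with equality iff $Z=\up\tau_{p+1}^i$.

The first two follow at once from~(\ref{lower}). For the third, call the two rooted sets $M_1$ and $M_2$, and let $M=M_1\cup M_2$. Each of $M_1-M_2$ and $M_2-M_1$ is a chain of two nodes, so $|[M_1,M]|=|[M_2,M]|=3$. If $Z=M$, then $N=9$. If $Z\neq M$, then $N\geq7$ by~(\ref{lower}). Equality requires that $Z$ be the only member of $[M_1,Z]$, and the only member of $[M_2,Z]$, not contained in $M$. For a maximal node $\alpha$ of $Z-M$, this gives $Z=M\cup\{\alpha\}=M_1\cup\up\alpha=M_2\cup\up\alpha$. So $\Up\alpha=M$ and $Z=\up\tau_{p+1}^i$. Conversely, for this $Z$ one of $Z_1$ and $Z_2$ contains the root and so equals $Z$. Hence $N=7$.

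The labels will be tuples $(s,\bar p,\bar q,i,j)$, where $s$ is a symbol and the other entries lie in $\Z/3$. A label is accepting if $s$ is. Represent the fact $s(p,q)$ by the nine assertions
\[ \bigl(\up\tau_p^i\sqcup\up\tau_q^j,\ (s,\bar p,\bar q,i,j)\bigr),\qquad i,j\in\Z/3, \]
where bars denote residues. The axioms are the representatives of the initial facts. For an inference of the first form, take all rules
\[ \bigl((s,\bar p,\bar q,i+1,j),\ (s,\bar p,\bar q,i+2,j),\ 7,\ (s',\bar p+1,\bar q,i,j)\bigr). \]
Treat the second form symmetrically. For the third form, take all rules
\[ \bigl((s_1,\bar p,\bar q,i,j),\ (s_2,\bar p,\bar q,i,j),\ 1,\ (s,\bar p,\bar q,i,j)\bigr). \]
The value of $N$ in $B$ is the product of its values in the two copies of $T$. By (ii), a rule applies to two representatives only if they belong to the same point $(p,q)$. By (i) and (iii), it then has exactly the intended conclusion. So $\Delta_\xi$ is the set of representatives of the derivable grid facts.
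\end{proof}

We now build the layers that do the counting. Let $S$ be the layer given by $O$ and $\nu$. A \emph{refuter} for $S$ consists of a presented frame $O'$, a definable p-morphism $g\colon O'\to O$, and a layer $S'$ given by $O'$ and some $\nu'$, such that $\nu(gV)>0$ whenever $\nu'(V)>0$. An index function extends $g$ to $S'$, as in Lemma~\ref{extend}. The nodes in the image of $S'$ are then said to be \emph{refuted}.

\begin{definition}[Test layers]
Let $O$ be a definable upset of a presented frame. Let $C$ and $C'$ be disjoint definable subsets of $O$ such that $O-C$ and $O-C'$ are upsets, and let $b\geq1$.

A set $W\in\U(O)$ is \emph{admissible} if it meets both $C$ and $C'$. A \emph{splitting} of $W$ is a pair of upsets $W_1\subseteq O-C'$ and $W_2\subseteq O-C$ with union $W$. We call $W$ \emph{tight} if it has exactly one node in $C$, exactly one node in $C'$, and at most $b$ splittings.

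The \emph{test layer} for $(O,C,C',b)$ is the layer given by $O$ that has $2b+2$ entry nodes for each admissible set and none for other sets. It comes with two refuters, formed by Fact~\ref{glue}. In both, a finite upset of $O'$ is written as a pair $(W_1,W_2)$, and $g$ is the natural map, which sends this upset to $W_1\cup W_2$.

1. In the first, $O'$ is the disjoint union of $O-C'$ and $O-C$. There is one entry node for $(W_1,W_2)$ if $W_1\cup W_2$ is admissible, and none otherwise.

2. In the second, $O'$ consists of two copies of $O$ glued along $O-(C\cup C')$. There are $b+1$ entry nodes for $(W_1,W_2)$ if both $W_1$ and $W_2$ are admissible, and none otherwise.
\end{definition}

\begin{lemma}\label{test}
(a) Whatever index functions are used for the two refuters, each tight set has an entry node in the test layer that is not refuted.

(b) Let $F$ be a finite set of maximal nodes of $C$. There are definable index functions that refute all entry nodes for $W$, whenever $W$ is admissible, meets $F$, and is not tight.
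\end{lemma}
\begin{proof}
(a) Let $W$ be tight. The first refuter has at most $b$ entry nodes for pairs with union $W$. In the second, the only such pair with entry nodes is $(W,W)$. By Lemma~\ref{extend}(a), at most $2b+1$ entry nodes for $W$ are refuted.

(b) Choose $d$ so that $|\up\gamma|\leq d-b$ for all $\gamma\in F$. Only finitely many upsets have at most $d$ nodes, since levels are finite.

For the second refuter, call $(W_1,W_2)$ \emph{uneven} if there are $G\in\{C,C'\}$ and a node $\gamma$ with $|\up\gamma|\leq d$ such that $W_1\cap G=\{\gamma\}\neq W_2\cap G$. Send the index $i$ to $i$ for uneven pairs, and to $b+1+i$ for all other pairs.

For the first refuter, consider the finitely many admissible sets that have at most $d$ nodes and more than $b$ splittings. For each of them, assign indices to its splittings so that all of $0,\ldots,b$ occur. To any other pair $(W_1,W_2)$, assign the remainder of $|W_1|$ modulo $b+1$ if $|W_1|\leq d$, and assign $0$ otherwise.

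Both index functions depend on finitely many conditions of the form ``the intersection of the upset with this definable set is that finite set.'' So they are definable.

Let $W$ be as in the statement, and let $\gamma\in W\cap F$. The pair $(W,W)$ of the second refuter accounts for the indices $b+1,\ldots,2b+1$. For the indices $0,\ldots,b$ there are four cases.

If $W\cap C\neq\{\gamma\}$, use the uneven pair $((W-C)\cup\{\gamma\},W)$.

If $W\cap C=\{\gamma\}$ and $|W-C'|\geq d$, then $|W|>d$. Use the splittings $(W_1,W-C)$ with $\up\gamma\subseteq W_1\subseteq W-C'$. Among these, $|W_1|$ takes every value from $d-b$ to $d$.

If $|W-C'|<d$ and $|W\cap C'|\geq2$, take a maximal node $\gamma'$ of $W\cap C'$. Then $|\up\gamma'|\leq d$, and we use the uneven pair $((W-C')\cup\{\gamma'\},W)$.

In the remaining case $W$ has one node in each of $C$ and $C'$, and $|W|\leq d$. As $W$ is not tight, it has more than $b$ splittings, and these were given all the required indices.
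\end{proof}

Define a presented frame $X$ by adding the following layers to $B$.

1. For each label $\ell$, add a layer $C_\ell$ given by $O=B$, with two entry nodes $\ell^+(U)$ and $\ell^-(U)$ for each $U\in\U(B)$. They stand for the claims that $(U,\ell)$ is, and is not, derivable. Its refuter is a copy of $B$ with a layer that has one entry node for each $U$. So an index function refutes exactly one of the two claims. Let $C_\ell^+$ be the set of $\alpha\in C_\ell$ such that $\up\alpha$ contains no $\ell^-(U)$, and define $C_\ell^-$ symmetrically.

2. For each rule $r=(\ell_1,\ell_2,b,\ell)$, put $O_r=B\cup C_{\ell_1}^+\cup C_{\ell_2}^+$. Add the test layer $P_r$ for $(O_r,C_{\ell_1}^+,C_{\ell_2}^+,b)$.

3. For each such rule, add the test layer $Q_r$ for $(O_r\cup P_r\cup C_\ell^-,P_r,C_\ell^-,4)$.

Directly from the definitions, the tight sets for $P_r$ are the sets
\begin{equation}\label{tight}
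Z\cup\{\ell_1^+(M_1),\ell_2^+(M_2)\},\quad\text{where }M_1\cup M_2\subseteq Z\in\U(B),\ N(M_1,M_2,Z)\leq b.
\end{equation}
The purpose of $Q_r$ is to compare $Z$ with the set named by a negative claim.

\begin{lemma}\label{compare}
Let $\alpha$ be an entry node of $P_r$ for the set~(\ref{tight}). Then $\up\alpha\cup\{\ell^-(Z)\}$ is tight for $Q_r$, and it is the only set containing $\alpha$ that is tight for $Q_r$.
\end{lemma}
\begin{proof}
Let $W$ be tight for $Q_r$ and contain $\alpha$. Its node in $C_\ell^-$ is some $\gamma=\ell^-(U)$. There are four splittings
\[ \bigl(W-\{\gamma\},\ (W\cap B)\cup\{\gamma\}\cup G\bigr),\qquad G\subseteq\{\ell_1^+(M_1),\ell_2^+(M_2)\}. \]
The splittings $(W-\{\gamma\},\up\gamma)$ and $(\up\alpha,W-\{\alpha\})$ must be among these. The first gives $U=W\cap B$. The second gives $W=\up\alpha\cup\{\gamma\}$, and so $W\cap B=Z$. Conversely, let $\gamma=\ell^-(Z)$ and $W=\up\alpha\cup\{\gamma\}$. Every splitting of $W$ has $W_1=\up\alpha$ and $W_2\supseteq Z\cup\{\gamma\}$, so it is one of the four.
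\end{proof}

Let $Y$ be the disjoint union of a copy of $X$ and of the frames $O'\cup S'$ of all the refuters. Let $R\subseteq Y$ be the union of their layers $S'$. Neither $X$ nor $Y$ depends on the input.

A \emph{strategy} is a p-morphism $f\colon Y\to X$ that is the identity on the copy of $X$ and that, on each refuter, extends $g$ and maps $S'$ into the corresponding layer $S$. By Lemma~\ref{extend}, a strategy amounts to a choice of index functions. A node $\alpha\in X$ is \emph{clean} if $\up\alpha$ does not meet $f(R)$.

Let $D_\xi\subseteq X$ consist of the layers $Q_r$, the sets $C_\ell^+$ for accepting $\ell$, and the nodes $\ell^-(U)$ for the axioms $(U,\ell)$ of $\xi$. This set is definable. A strategy \emph{wins} for $\xi$ if no node of $D_\xi$ is clean.

\begin{lemma}\label{win}
If $\xi$ is accepted, then no strategy wins for $\xi$. If $\xi$ is rejected, then some definable strategy wins for $\xi$.
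\end{lemma}
\begin{proof}
Suppose $f$ wins. Exactly one of $\ell^+(U)$ and $\ell^-(U)$ is clean. Let $\Delta$ be the set of assertions $(U,\ell)$ for which $\ell^+(U)$ is clean. Then $\Delta$ contains the axioms, and no accepting label occurs in it.

We show that $\Delta$ is closed under the rules. Suppose $r$ derives $(Z,\ell)$ from two members of $\Delta$. The corresponding set~(\ref{tight}) is tight and consists of clean nodes. By Lemma~\ref{test}(a), it has a clean entry node $\alpha\in P_r$. If $\ell^-(Z)$ were clean, then Lemmas~\ref{compare} and~\ref{test}(a) would give a clean node of $Q_r$. So $(Z,\ell)\in\Delta$. Hence $\Delta_\xi\subseteq\Delta$, and $\xi$ is not accepted.

Now suppose $\xi$ is rejected, so that $\Delta_\xi$ is finite. Refute $\ell^-(U)$ if $(U,\ell)\in\Delta_\xi$, and refute $\ell^+(U)$ otherwise. This choice is definable. It leaves no clean node in $D_\xi$ outside the layers $Q_r$.

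For $P_r$, apply Lemma~\ref{test}(b) with $F=\{\ell_1^+(M)\mid(M,\ell_1)\in\Delta_\xi\}$. Suppose $\alpha$ is a clean entry node of $P_r$. Then $\Up\alpha$ is admissible and consists of clean nodes, so it meets $F$ and must be tight. It therefore has the form~(\ref{tight}), with both premises in $\Delta_\xi$. Hence $(Z,\ell)\in\Delta_\xi$. In particular, $P_r$ has only finitely many clean entry nodes.

For $Q_r$, apply Lemma~\ref{test}(b) with $F$ the set of these nodes. If $Q_r$ had a clean node, it would have a clean entry node $\beta$. As before, $\Up\beta$ would meet $F$ and be tight. By Lemma~\ref{compare}, it would contain some $\ell^-(Z)$ with $(Z,\ell)\in\Delta_\xi$. But that node is refuted. So our strategy wins, and it is definable by Lemma~\ref{extend}(b).
\end{proof}

It remains to turn winning strategies into surjections. The next lemma lets us prescribe finitely many preimages.

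\begin{lemma}\label{marks}
Let $X_1$ and $Y_1$ be presented frames, and let $(G_i,G_i')$, for $1\leq i\leq s$, be pairs of definable downsets of $X_1$ and $Y_1$ respectively. Call a p-morphism $f\colon Y_1\to X_1$ \emph{compatible} if it is surjective and $f^{-1}(G_i)=G_i'$ for all $i$. One can compute a presented frame $X^*$ from $X_1$ and the $G_i$, and a presented frame $Y^*$ from $Y_1$ and the $G_i'$, such that:

(a) If there is a definable compatible map, then there is a definable surjective p-morphism $Y^*\to X^*$.

(b) If there is a surjective p-morphism $Y^*\to X^*$, then there is a compatible map.
\end{lemma}
\begin{proof}
Lengthening the list, we may assume that seven of the pairs are $(X_1,Y_1)$. Form a tree on the vertices $1,\ldots,s$ out of three paths of lengths $1$, $2$ and $s-4$ with a common end. It has no nontrivial automorphism. Let $\Gamma$ be the frame with the vertices as maximal nodes and with one further node for each edge, placed below its two ends. Let $X^*=X_1\cup\Gamma$, where $\alpha\in X_1$ is below the vertex $i$ iff $\alpha\in G_i$, and is below no edge.

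Make the old variables true on $\Gamma$. For each $\gamma\in\Gamma$, add a variable that is false exactly on $\down\gamma$. This model is reduced. A node $\alpha\in X_1$ lies in $E(W)$ iff it lies in $E(W\cap X_1)$, computed in $X_1$, and $\up\alpha\cap\Gamma=W\cap\Gamma$. A node of $\Gamma$ can lie in $E(W)$ only if $W\cap X_1=\emptyset$. So for large $\Sigma$ the map
\[ W\mapsto(c_\Sigma(W\cap X_1),W\cap\Gamma), \]
with $c_\Sigma$ computed in $X_1$, is an automaton. By Lemma~\ref{automata}, $X^*$ is presented, and the definable subsets of $X_1$ remain definable in it. Define $Y^*$ in the same way.

For (a), extend the compatible map by the identity on $\Gamma$. The result is a surjective p-morphism that preserves the new variables. The preimage of an old variable is the union of $\Gamma$ and a definable subset of $Y_1$. So the map is definable.

For (b), a surjective p-morphism maps the $s$ maximal nodes of $Y^*$ onto those of $X^*$, hence bijectively. It therefore preserves the number of maximal nodes above each node. So it sends edges to edges and $Y_1$ onto $X_1$. It induces an automorphism of the tree, and so fixes every vertex. Its restriction to $Y_1$ is therefore compatible.
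\end{proof}

Obtain $X_1$ from $X$ by adding two layers $S_1$ and $S_2$, both with $O=X$. The layer $S_1$ has one entry node for each $W\in\U(X)$. The layer $S_2$ has two if $W$ meets $D_\xi$, and one otherwise.

Obtain $Y_1$ from $Y$ by adding two layers $S_1'$ and $S_2'$. The layer $S_1'$ has $O=Y-R$, and one entry node for each finite upset of $Y-R$. The layer $S_2'$ has $O=Y$. It has one entry node for $V$ if $V$ meets $R$ or is contained in the copy of $X$, and none otherwise.

Let $f_0$ be the definable strategy whose index functions are all $0$. For a variable $x$ of $X$, let $N_x$ be the set of nodes of $X$ at which $x$ is false. Apply Lemma~\ref{marks} to the following pairs, taking downward closures in $X_1$ and $Y_1$:

1. $(S_1,S_1')$ and $(S_2,S_2')$.

2. $(\down S,\down f_0^{-1}(S))$, for $S$ any of the layers $C_\ell$, $P_r$ and $Q_r$.

3. $(S_1\cap\down N_x,\ S_1'\cap\down f_0^{-1}(N_x))$, for each variable $x$ of $X$.

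\begin{lemma}\label{final}
Every definable strategy that wins for $\xi$ extends to a definable compatible map. Every compatible map restricts to a strategy that wins for $\xi$.
\end{lemma}
\begin{proof}
Let $f$ be a definable winning strategy. Extend it to $S_1'$ with all indices $0$. On $S_2'$, use the index $1$ for $V$ if $V$ meets $R$ and $f(V)$ meets $D_\xi$, and use $0$ otherwise. The extension is definable by Lemma~\ref{extend}(b). The upsets of the copy of $X$ account for all entry nodes of $S_1$ and $S_2$ of index $0$. If $W$ meets $D_\xi$, then $W$ contains $f(\beta)$ for some $\beta\in R$, since $f$ wins. The union of $\up\beta$ with the copy of $W$ then accounts for the entry node of index $1$. By Lemma~\ref{extend}(c), the extension is surjective. It respects the listed pairs, because $f$ agrees with $f_0$ on $Y-R$ and $f^{-1}(S)=f_0^{-1}(S)$ for each layer $S$ in~2.

Conversely, let $f$ be compatible. By the pairs in~1, it maps $Y$ into $X$. Within $X$, a layer $S$ is obtained from $\down S$ by removing the downward closures of the later layers. So the pairs in~2 give $f^{-1}(S)=f_0^{-1}(S)$. For $\beta\in Y-R$, the entry node of $S_1'$ for $\up\beta$ is sent to the entry node of $S_1$ for $\up f(\beta)$. So the pairs in~3 show that $f(\beta)\in N_x$ iff $f_0(\beta)\in N_x$. A p-morphism into the universal model is determined by the variables true at its values. Hence $f=f_0$ on $Y-R$, and the restriction of $f$ to $Y$ is a strategy.

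Let $\alpha\in D_\xi$. Both entry nodes of $S_2$ for $\up\alpha$ are images of entry nodes of $S_2'$. These belong to two different sets $V$ with $f(V)=\up\alpha$. At most one of the two is contained in the copy of $X$, so one of them meets $R$. Thus $\alpha$ is not clean.
\end{proof}

The frame $Y_1$ and the second members of the listed pairs do not depend on $\xi$. So $Y^*=k(\psi)$ for a fixed formula $\psi$, while $X^*=k(\phi_\xi)$ for a formula computable from $\xi$. By Fact~\ref{duality} and Lemmas~\ref{win}, \ref{marks} and~\ref{final}, $H(\phi_\xi)$ embeds in $H(\psi)$ if $\xi$ is rejected, and does not if $\xi$ is accepted. This proves undecidability.

Finally, we show that embeddability is $\Sigma^0_1$. By Pitts's theorem~\cite{pitts}, from a formula $\rho(\bar x,\bar y)$ one can compute a formula $\rho'(\bar x)$ with the same consequences in the variables $\bar x$. Write $\phi$ and $\psi$ in disjoint variables $\bar x$ and $\bar y$. Given a substitution $\sigma$, let $\rho$ be $\psi\wedge\bigwedge_i(x_i\leftrightarrow\sigma x_i)$. Then $\psi\vdash\sigma\theta$ iff $\rho'\vdash\theta$, for all $\theta(\bar x)$. So $\sigma$ induces an embedding of $H(\phi)$ in $H(\psi)$ iff $\rho'$ is equivalent to $\phi$, and we can search for such a $\sigma$.

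The set of $\xi$ for which $H(\phi_\xi)$ embeds in $H(\psi)$ is thus a computably enumerable set separating an effectively inseparable pair. Such a set is creative, and hence $\Sigma^0_1$-complete~\cite{rogers}.
\end{proof}

\begin{corollary}
It is decidable whether there is an invertible translation between two given finitely axiomatized intuitionistic propositional theories. There is a fixed such theory for which it is undecidable whether a given theory has a faithful translation into it.
\end{corollary}
\begin{proof}
Translations induce exactly the homomorphisms $H(\phi)\to H(\psi)$. The invertible ones induce the isomorphisms, and the faithful ones induce the embeddings.
\end{proof}

Note that, by~\cite{oconnor}, the algebra $H(\psi)$ of Theorem~\ref{undecidable} is isomorphic to an interval of $H_2$, equipped with the implication determined by its own order. Our argument does not settle whether embeddability in $H_2$ itself is decidable.

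\end{document}
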